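\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\LO}{\mathcal O}
\newcommand{\cG}{\overline\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{The digits of $n+t$ in Pisot numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(n)$ be the number of Fibonacci numbers in the Zeckendorf expansion of
$n$. Hosten raised the problem of proving a central limit theorem for the
difference
\[s(n+t)-s(n)\]
when $t$ has many blocks of digits. We solve this problem, with the optimal
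rate of convergence, and we do so in every Pisot numeration system. The
variance turns out to be comparable to the least number of terms in a signed
representation of $t$. For the Zeckendorf expansion we also obtain a local
limit theorem and a recurrence for the distribution. From these we deduce that
$s(n+t)\geq s(n)$ holds for more than half of all $n$ as soon as $t$ has
sufficiently many blocks.
\end{abstract}

\section{Introduction and main results}

Every natural number is, in exactly one way, a sum of non-consecutive terms of
the sequence $1,2,3,5,8,\dots$ This is its \emph{Zeckendorf expansion}. The
additions $7+1=8$ and $5+5=10$ take the form
\[\mathtt{1010}+\mathtt 1=\mathtt{10000}\qquad\text{and}\qquad
\mathtt{1000}+\mathtt{1000}=\mathtt{10010}.\]
In the first one a carry runs to the left, as it would in an integer base. In
the second one a carry also runs to the right. Addition can therefore not be
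analyzed one digit at a time, and much less is known about its effect on the
sum of digits.

We study this effect in a general setting. Let $\beta>1$ be a Pisot number, that
is, an algebraic integer whose other conjugates have modulus less than one. A
\emph{Pisot numeration system} (compare~\cite{BH}) is a sequence of integers
$1=G_0<G_1<\cdots$ satisfying the linear recurrence whose characteristic
polynomial is the minimal polynomial of $\beta$. Examples are the integer bases,
the Fibonacci numbers, and the Tribonacci numbers. The greedy algorithm yields
an expansion $n=\sum_j\varepsilon_j(n)G_j$, and we set
$s(n)=\sum_j\varepsilon_j(n)$. We are interested in
\[\Delta_t(n)=s(n+t)-s(n),\qquad
\delta(j,t)=\lim_{N\to\infty}\frac1N\#\{0\leq n<N:\Delta_t(n)=j\}.\]
We will see that these limits exist and form a probability distribution on $\Z$
with mean zero and finite moments. Its cumulants are denoted by $\kappa_r(t)$.
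In particular, $\kappa_2(t)$ is the variance and $\kappa_3(t)$ is the third
moment.

In integer bases these densities go back to B\'esineau~\cite{Bes}. For base two,
Emme and Hubert~\cite{EH} proved a central limit theorem along generic sequences
of shifts $t$, and Spiegelhofer and Wallner~\cite{SW} proved a local limit
theorem for all $t$ with many blocks of digits. Hosten, Janvresse, and de la
Rue~\cite{HJR} obtained a central limit theorem in every integer base. All of
these papers use a recurrence in $t$ that comes from splitting off the lowest
digit.

For the Zeckendorf expansion, the existence of the densities is due to
Spiegelhofer~\cite{Sthesis}. Hosten~\cite{Hos} gave an algorithm computing them,
and he wrote $\Delta_t$ as a sum of mixing random variables, one for each
maximal block $\mathtt{1010}\cdots\mathtt{10}$ of $t$. He proposed the central
limit theorem as a further goal. As he explains, what is missing is control of
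the variance in terms of the number of blocks, no recurrence for the densities
being available.

Our main theorem solves this problem in all Pisot numeration systems. The role of
the number of blocks is played by the \emph{weight}
\[M(t)=\min\{M:\ t=\pm G_{k_1}\pm\dots\pm G_{k_M}\text{ for some }
k_1,\dots,k_M\geq0\}.\]
In the Zeckendorf case the two quantities have the same order of magnitude.
Indeed, each block is a difference of two Fibonacci numbers. Conversely, the list
of carry patterns in~\cite[Section~2]{Hos} shows that the numbers of blocks of
$n$ and $n+G_k$ differ by a bounded amount.

\begin{theorem}\label{thm_main}
For every Pisot numeration system there are constants $c,C>0$ such that, for all
$t\geq1$ and $M=M(t)$, we have $cM\leq\kappa_2(t)\leq CM$ and
\[\sup_{x\in\mathbb R}\ \Biggl\lvert\sum_{j\leq x\sqrt{\kappa_2(t)}}\delta(j,t)
-\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-u^2/2}\,\mathrm du\Biggr\rvert
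\leq\frac C{\sqrt M}.\]
\end{theorem}

\begin{remark}
The rate is optimal for every $t$. By Chebyshev's inequality, some integer
carries a mass of order at least $M^{-1/2}$.
\end{remark}

In the Zeckendorf case we can approximate the individual densities.

\begin{theorem}\label{thm_local}
For the Zeckendorf expansion we have, uniformly in $t\geq1$ and $j\in\Z$,
\[\delta(j,t)=\frac1{\sqrt{2\pi\kappa_2(t)}}
\exp\left(-\frac{j^2}{2\kappa_2(t)}\right)+\LO\bigl(M(t)^{-1}\bigr).\]
\end{theorem}

A finer question concerns the density $c_t=\sum_{j\geq0}\delta(j,t)$. In base
two, Cusick conjectured that $c_t>1/2$. This was proved for $t$ with many blocks
in~\cite{SW}, and recently for all $t$ by Cheng~\cite{Cheng}. In contrast,
Tar{\l}owski~\cite{Tar} showed that the inequality fails for infinitely many $t$
in every integer base $b\geq3$. The next theorem shows that, for large weight,
the Zeckendorf expansion behaves like base two. Let $\varphi=(1+\sqrt5)/2$.

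\begin{theorem}\label{thm_bias}
For the Zeckendorf expansion and all $t\geq1$ we have
\[c_t=\frac12+\frac1{2\sqrt{2\pi\kappa_2(t)}}
\left(1-\frac{\kappa_3(t)}{3\kappa_2(t)}\right)+\LO\bigl(M(t)^{-3/2}\bigr)
\qquad\text{and}\qquad
\frac{\lvert\kappa_3(t)\rvert}{3\kappa_2(t)}\leq\frac\varphi2<1.\]
In particular, there is a constant $M_0$ such that $c_t>1/2$ whenever
$M(t)\geq M_0$.
\end{theorem}

We do not compute $M_0$, and we do not decide the inequality $c_t>1/2$ for
smaller weights. The bound on $\kappa_3$ comes from a recurrence for the
Zeckendorf densities, stated in Proposition~\ref{prp_rec}.

\begin{notation}
We write $\N=\{0,1,2,\dots\}$ and $M=M(t)$. The constants implied by $\LO$,
$\ll$, $\gg$, and $\asymp$ depend only on the numeration system. The same holds
for the positive constants $c$ and $C$, which may change from line to line. The
symbols $\Prob$ and $\E$ stand for asymptotic density and mean value with respect
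to $n$. The length of an interval of integers is its cardinality.
\end{notation}

We prove Theorem~\ref{thm_main} in Section~\ref{sec_main}, and the two other
theorems in Section~\ref{sec_zeck}.

\section{Proof of the main theorem}\label{sec_main}

We work with the characteristic function
\[\chi_t(u)=\sum_{j\in\Z}\delta(j,t)e^{iju}.\]
Section~\ref{sec_tiles} describes the intervals on which the high digits are
constant. In Section~\ref{sec_carries} we show that carries seldom travel far,
in either direction. This gives upper bounds for all cumulants in
Section~\ref{sec_cum}. The central step is the decay of $\chi_t$, proved in
Section~\ref{sec_decay} by a pigeonhole argument. It contains the lower bound for
the variance. The pieces are put together in Section~\ref{sec_finish}.

\subsection{Tiles and densities}\label{sec_tiles}

For $w\in\Z[\beta]$, let $\lvert w\rvert_*$ be the largest modulus of the images
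of $w$ under the non-identical embeddings of $\mathbb Q(\beta)$, or $0$ if there
are none. Fix $\rho\in(0,1)$ with $\lvert\beta\rvert_*\leq\rho$, and put
\[B=\frac\beta{1-\rho},\qquad
\V=\{w\in\Z[\beta]:\lvert w\rvert_*\leq2B\}.\]
Nonzero algebraic integers have norm at least one in absolute value. Hence $\V$
is a uniformly discrete subset of $\mathbb R$, and so is the set obtained by
replacing $2B$ by any other constant.

There is an additive map $\Lambda:\Z[\beta]\to\Z$ with $\Lambda(\beta^j)=G_j$ for
all $j$. Solving the recurrence, we find $\alpha>0$ such that
\begin{equation}\label{eq_Lambda}
\Lambda(w)=\alpha w+\LO(\lvert w\rvert_*).
\end{equation}

Let $R$ be the smallest set that contains $1$ and, with each element $r$, the
numbers $\min(1,\beta r-e)$ for the integers $0\leq e<\beta r$. Its elements lie
in $(0,1]$ and satisfy $\lvert r\rvert_*\leq B$, so $R$ is finite.

A \emph{tile of level $j$} is a maximal set of natural numbers having the same
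digits at all positions $\geq j$. It is an interval, and the position of $n$ in
its tile is
\[n_j=\sum_{i<j}\varepsilon_i(n)G_i.\]

\begin{lemma}\label{lem_tiles}
There is a $j_0$ such that every tile of level $j\geq j_0$ has length
$\Lambda(\beta^jr)\asymp\beta^j$ for a unique $r\in R$, called its type. If
$j>j_0$, its subtiles of level $j-1$ correspond to the digits $0\leq e<\beta r$,
and they have the types $\min(1,\beta r-e)$.
\end{lemma}
\begin{proof}
The subtiles are obtained by cutting off pieces of length $G_{j-1}$ from the
left. By~\eqref{eq_Lambda}, for large $j$ the number
$\Lambda(\beta^jr)-eG_{j-1}=\Lambda(\beta^{j-1}(\beta r-e))$ has the same sign as
$\beta r-e$, for all $r\in R$ and $0\leq e\leq\beta+1$. Also, distinct types give
distinct lengths for large $j$. The claim follows by downward induction from the
tiles $[0,G_k)$, which have type $1$.
\end{proof}

The digit $0$ changes the type from $r$ to $\min(1,\beta r)$. So there is an
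$L_0$ such that, for $j\geq j_0$, each tile of level $j+L_0$ contains a tile of
level $j$ and type $1$.

Let $f$ be a real function of the digits at positions $<k$, with
$\lvert f\rvert\leq1$. Its average over a tile of level $j\geq\max(k,j_0)$
depends only on the type. By the preceding observation, the largest difference
between two such averages shrinks by a factor $1-c$ when $j$ increases by $L_0$.
Thus $\E f$ exists, and the average of $f$ over any tile of level $k+L$ is
$\E f+\LO(e^{-cL})$. If $g$ depends on finitely many digits at positions
$\geq k+L$, and $\lvert g\rvert\leq1$, we obtain
\begin{equation}\label{eq_mixing}
\E(fg)=\E f\,\E g+\LO(e^{-cL}).
\end{equation}

The set of $n$ for which $n$ and $n+t$ lie in different tiles of level $k$ has
upper density
\begin{equation}\label{eq_up}
\LO(t\beta^{-k}).
\end{equation}
For all other $n$ we have $\Delta_t(n)=s(n_k+t)-s(n_k)=\LO(k)$, since the digits
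are bounded. Letting $k\to\infty$, we see that $\Delta_t$ and any finite number of
digits of $n$ and $n+t$ have a joint limiting distribution, and that $\Delta_t$
has exponential tails. Put
\[X_j(n)=\varepsilon_j(n+t)-\varepsilon_j(n).\]
By~\eqref{eq_up}, the moments of $\sum_{j<J}X_j$ converge to those of $\Delta_t$
as $J\to\infty$. Since $\E X_j=0$, the distribution of $\Delta_t$ has mean zero.

\subsection{Propagation of carries}\label{sec_carries}

Let $T(x)=\beta x\bmod1$ on $[0,1)$. A \emph{cylinder of order $L$} is a maximal
interval on which the digits $\lfloor\beta T^ix\rfloor$, $0\leq i<L$, of the
$\beta$-expansion are constant. The map $T^L$ sends it affinely onto $[0,r)$ for
some $r\in R$. In particular, there are $\LO(\beta^L)$ such cylinders.

We need the theorem of Barge~\cite{Barge} that every Pisot number is
\emph{weakly finitary}:
\begin{itemize}
\item[(W)] For every positive $w\in\Z[1/\beta]$ there are arbitrarily small
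$y\geq0$ such that both $y$ and $y+w$ have finite $\beta$-expansions.
\end{itemize}
Note that $\Z[\beta]\subseteq\Z[1/\beta]$. For $k\geq j_0$ we define
\[x_k(n)=\sum_{j_0\leq i<k}\varepsilon_i(n)\beta^{i-k},\qquad
v_k(n)=\sum_{i\geq k}X_i(n)\beta^{i-k}.\]
By Lemma~\ref{lem_tiles} and induction, $x_k(n)$ is smaller than the type of the
tile of level $k$ containing $n$. So $x_k(n)\in[0,1)$, and the defining sum is its
$\beta$-expansion. Moreover, $n_k=\alpha\beta^kx_k(n)+\LO(1)$. Counting inside
each tile, we get for every real interval $I$
\begin{equation}\label{eq_density}
\Prob(x_k(n)\in I)\ll\lvert I\rvert+\beta^{-k}.
\end{equation}
The number $v_k$ plays the role of the carry at position $k$. It satisfies
$\lvert v_k\rvert_*\leq B$ and $X_k=v_k-\beta v_{k+1}$. With
$\tau_k=t/(\alpha\beta^k)$ we have
\begin{align}
(n+t)_k-n_k&=t-\Lambda\bigl(\beta^kv_k(n)\bigr),\label{eq_exact}\\
x_k(n+t)-x_k(n)&=\tau_k-v_k(n)+\LO(\beta^{-k}).\label{eq_approx}
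\end{align}

\begin{lemma}\label{lem_good}
Fix a constant $C_1$. Let $L\geq1$ and $k\geq2L+j_0$. There is a set of ``good''
integers, of density $1-\LO(e^{-cL})$, with the following property. If $m$ and
$m'$ are good, $w\in\V$, and
$\lvert x_k(m')-x_k(m)-w\rvert\leq C_1\beta^{-2L}$, then
\[\beta^Lw=\sum_{k-L\leq i<k}
\bigl(\varepsilon_i(m')-\varepsilon_i(m)\bigr)\beta^{i-k+L}.\]
\end{lemma}
\begin{proof}
Let $w$ belong to the finite set $\V\cap(-1,1)$, and choose $x$ uniformly subject
to $x,x+w\in[0,1)$. Prescribing the first $L$ digits of $x$ and of $x+w$ confines
$x$ to a half-open interval. The map $T^L$ sends this interval affinely onto
\[[0,r)\cap[-w',r'-w'),\qquad\text{where }r,r'\in R\text{ and }
w'=T^L(x+w)-T^Lx.\]
Since $2B\rho+\beta\leq2B$, we have $w'\in\V\cap(-1,1)$. The triples $(r,r',w')$
therefore form a homogeneous Markov chain with finitely many states.

The set of states with $w'=0$ is absorbing, and it can be reached from every
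state. Indeed, if $w'>0$, then (W) gives a point $y$ of the displayed interval
with $T^iy=T^i(y+w')=0$ for some $i$. The points sharing with $y$ the first $i$
digits of both $y$ and $y+w'$ form an interval of positive length. The case $w'<0$
is symmetric. Consequently the intervals with $T^L(x+w)\neq T^Lx$, taken for all
$w$, have total length $\LO(e^{-cL})$. Each has length $\gg\beta^{-L}$.

Call $m$ good if $x_k(m)$ lies in none of these intervals and has distance more
than $C_1\beta^{-2L}$ from the endpoints of all cylinders of order $L$.
By~\eqref{eq_density}, the other integers have density $\LO(e^{-cL})$. Under the
hypotheses of the lemma, $x_k(m)+w$ lies in the same cylinder as $x_k(m')$, and
$T^L(x_k(m)+w)=T^Lx_k(m)$. Writing out this equation gives the claim.
\end{proof}

\begin{lemma}\label{lem_local}
The following statements hold uniformly in $t\geq1$.
\begin{enumerate}
\item[(a)] For all $j,L\geq0$, the function $X_j$ agrees, outside a set of density
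$\LO(e^{-cL})$, with a function of the digits $\varepsilon_i(n)$ with
$\lvert i-j\rvert\leq L$.
\item[(b)] We have $\sum_{j\geq0}\Prob(X_j\neq0)^{1/2}\ll M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) It is enough to prove the claim for $L\geq1$ and the range
$\lvert i-j\rvert\leq2L+j_0$. Let first $j\geq L+j_0$ and $k=j+L$. Suppose that $n$
and $n'$ have the same digits at the positions in $[j-L,j+L)$, and that $n+t$ and
$n'+t$ are good. Then $x_k(n')-x_k(n)\ll\beta^{-2L}$. By~\eqref{eq_approx},
Lemma~\ref{lem_good} applies to $n+t$ and $n'+t$ with $w=v_k(n)-v_k(n')$. It gives
\[v_j(n)-v_j(n')=\beta^Lw+\sum_{j\leq i<k}
\bigl(\varepsilon_i(n+t)-\varepsilon_i(n'+t)\bigr)\beta^{i-j}=0.\]
So, outside a set of density $\LO(e^{-cL})$, the digits of $n$ in $[j-L,j+L)$
determine $v_j$. Now use $X_j=v_j-\beta v_{j+1}$.

If $j<L+j_0$, we apply the same conclusion to $v_{L+j_0}$. By~\eqref{eq_exact},
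this carry and $n_{L+j_0}$ determine $(n+t)_{L+j_0}$, and hence $X_j$.

(b) We claim that $\Prob(X_j\neq0)\ll e^{-c\lvert j-k\rvert}$ if $t=G_k$. For
$j\geq k$ this follows from~\eqref{eq_up}. For $j<k$ put
$L=\lfloor(k-j-j_0)/2\rfloor$, which we may assume to be positive. Suppose that $n$
and $n+t$ are good. Since $\tau_k=1+\LO(\beta^{-k})$, Lemma~\ref{lem_good} applies
with $w=1-v_k(n)$, and it gives $v_{k-L}(n)=\beta^L$. By~\eqref{eq_exact} we get
$(n+t)_{k-L}=n_{k-L}$, so that $X_j(n)=0$. This proves the claim.

For $t=\pm G_{k_1}\pm\dots\pm G_{k_M}$ we add the terms one at a time. Densities
are invariant under translation, so
$\Prob(X_j\neq0)\ll\sum_ie^{-c\lvert j-k_i\rvert}$. Take square roots and sum
over $j$.
\end{proof}

\subsection{Bounds for the cumulants}\label{sec_cum}

The next argument is the usual one for cumulants of weakly dependent variables;
see~\cite{SS}.

\begin{proposition}\label{prp_cum}
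For all $t\geq1$ and $r\geq2$ we have $\lvert\kappa_r(t)\rvert\leq M(Cr)^{3r}$.
\end{proposition}
\begin{proof}
Let $j_1\leq\dots\leq j_r$, and let $g=j_{a+1}-j_a$ be the largest gap between
consecutive indices. The joint cumulant of $X_{j_1},\dots,X_{j_r}$ is
\[\kappa=\sum_\pi(-1)^{\lvert\pi\rvert-1}(\lvert\pi\rvert-1)!
\prod_{A\in\pi}\E\prod_{i\in A}X_{j_i},\]
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. We have
$\sum_\pi(\lvert\pi\rvert-1)!\leq r^r$, and the $X_j$ are uniformly bounded. Hence
$\lvert\kappa\rvert\leq(Cr)^r\Prob(X_{j_1}\neq0)$.

Next, apply Lemma~\ref{lem_local}(a) with $L=\lfloor g/3\rfloor$, and
then~\eqref{eq_mixing}. The moment belonging to a set $A$ equals the product of
the moments belonging to $A\cap[1,a]$ and $A\cap(a,r]$, up to an error of at most
$C^{\lvert A\rvert}e^{-cg}$. If these factorizations were exact, $\kappa$ would
vanish. Therefore $\lvert\kappa\rvert\leq(Cr)^re^{-cg}$.

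We take the geometric mean of the two bounds. At most $(g+1)^{r-1}$ ordered tuples
have given values of $j_1$ and $g$. Multilinearity and Lemma~\ref{lem_local}(b)
yield
\[\lvert\kappa_r(t)\rvert\leq r!\,(Cr)^r\sum_{j\geq0}\Prob(X_j\neq0)^{1/2}
\sum_{g\geq0}(g+1)^{r-1}e^{-cg/2}\leq M(Cr)^{3r}.\qedhere\]
\end{proof}

\subsection{Decay of the characteristic function}\label{sec_decay}

Choose $\eta>0$ such that $\lvert w\rvert\geq(\beta+1)\eta$ for all nonzero
$w\in\Z[\beta]$ with $\lvert w\rvert_*\leq4B$. Let $j_1\geq j_0$ be a large
constant. We call a level $j\geq j_1$ \emph{active} if $\tau_j$ has distance at
least $\eta$ from $\V$. By~\eqref{eq_Lambda}, we may choose $j_1$ such that every
active level satisfies
\begin{equation}\label{eq_active}
\lvert t-\Lambda(\beta^jw)\rvert\geq\tfrac12\alpha\eta\beta^j
\qquad\text{for all }w\in\V.
\end{equation}

\begin{lemma}\label{lem_active}
There is a $t_0$ such that every $t\geq t_0$ has $\gg M$ active levels.
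\end{lemma}
\begin{proof}
For $j\geq j_1$, let $a_j$ be a point of $\V$ closest to $\tau_j$. Then $a_j=0$
for large $j$, and $\tau_j-a_j\ll1$ by~\eqref{eq_approx}. The numbers
$b_j=a_j-\beta a_{j+1}$ are bounded and satisfy $\lvert b_j\rvert_*\leq4B$, so they
lie in a fixed finite set. If neither $j$ nor $j+1$ is active, then
$\lvert b_j\rvert<(\beta+1)\eta$, and hence $b_j=0$. Now
\[t=\Lambda(\beta^{j_1}a_{j_1})+\LO(1)=\sum_{j\geq j_1}\Lambda(\beta^jb_j)+\LO(1),\]
and each summand has bounded weight. If $A$ is the number of active levels, it
follows that $M\ll A+1$, and that $t\ll1$ if $A=0$.
\end{proof}

A \emph{cell of level $j$} is a nonempty set $I\cap(I'-t)$, where $I$ and $I'$ are
tiles of level $j$. Cells are a discrete version of Solomyak's
overlaps~\cite{Sol}. The cells of level $j$ partition $\N$ into intervals, and
they refine the cells of higher levels. The function
$\Delta_{\geq j}=\sum_{i\geq j}X_i$ is constant on each of them.

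For $j\geq j_0$, the \emph{state} of a cell, and of its elements $n$, consists of
the types $r,r'$ of $I,I'$ and the integer $(n+t)_j-n_j$. By~\eqref{eq_exact}
and~\eqref{eq_approx}, the number of states occurring at a given level is bounded
by a constant $S$. The state determines the set of pairs $(n_j,(n+t)_j)$ as $n$
runs through the cell. It therefore determines the length of the cell, and also
the distribution of $\Delta_t-\Delta_{\geq j}$ on it.

At an active level $j$ we have two further properties.
\begin{enumerate}
\item[(i)] Every cell has length at least $c_1\beta^j$, for a constant $c_1>0$.
\item[(ii)] The integers $n$ and $n+t$ are never both first elements of tiles.
\end{enumerate}
Indeed, the length of a cell is one of the numbers $\Lambda(\beta^jr)$,
$\Lambda(\beta^jr')$, $\Lambda(\beta^j(v_j+r'))-t$, and
$t-\Lambda(\beta^j(v_j-r))$. If (ii) failed, we would have
$t=\Lambda(\beta^jv_j)$. So both properties follow from~\eqref{eq_active}.

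\begin{lemma}\label{lem_four}
There are positive integers $H$ and $N_0$, independent of $t$, with the following
property. If $j$ is active, then every interval in $\N$ of length at least
$\beta^{j+N_0}$ contains integers $m-1,m,m'-1,m'$ such that
\begin{itemize}
\item $m$ and $m'$ have the same state at level $j$, and so do $m-1$ and $m'-1$;
\item $\Delta_{\geq j}(m)-\Delta_{\geq j}(m')-\Delta_{\geq j}(m-1)
+\Delta_{\geq j}(m'-1)$ is a nonzero divisor of $H$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with a tile of type $1$ and pass repeatedly to the last subtile. By
Lemma~\ref{lem_tiles}, the digits met on the way, down to position $j_0$, are the
first terms of a fixed sequence $d_1,d_2,\dots$ A zero in this sequence multiplies
the type by $\beta$, so infinitely many $d_l$ are positive. Thus
$J(l)=d_1+\dots+d_l$ is unbounded. Fix $S^2+1$ positive integers $l$ with distinct
values $J(l)$, and let $H$ be the factorial of the largest of these values.

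Let $l$ be one of these integers. If $N_0$ is large, our interval contains a tile
of level $j+l+1$ and type $1$. Let $m$ be the first element of its second subtile.
The lowest nonzero digit of $m$ is a $1$ at position $j+l$, and $m-1$ is the last
element of a tile of level $j+l$ and type $1$. Hence
\[\sum_{i\geq j}\bigl(\varepsilon_i(m-1)-\varepsilon_i(m)\bigr)=J(l)-1.\]
By (ii), the integers $m+t-1$ and $m+t$ lie in the same tile of level $j$. It
follows that
\begin{equation}\label{eq_jump}
\Delta_{\geq j}(m)-\Delta_{\geq j}(m-1)=J(l)-1.
\end{equation}
Among our $S^2+1$ integers $m$, two give the same pair of states for $(m-1,m)$.
These two have the required properties.
\end{proof}

\begin{proposition}\label{prp_decay}
Let $H$ be any integer for which Lemma~\ref{lem_four} holds. For $t\geq t_0$ and
all real $u$ we have
\[\lvert\chi_t(u)\rvert\leq\exp\bigl(-cM\sin^2(Hu/2)\bigr).\]
\end{proposition}
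\begin{proof}
Put $\sigma=\lvert\sin(Hu/2)\rvert$, which we may assume to be positive. Let $A_j$
be the largest modulus of the average of $e^{iu\Delta_t}$ over a cell of level $j$.

Suppose that an interval $I$ of length at least $c_1\beta^k$ is a union of cells
of level $k\geq j_0$. It consists of $\LO(\lvert I\rvert\beta^{-k})$ cells. So
there is a constant $\lambda>0$ such that the cells of length at least
$\lambda\beta^k$ cover at least half of $I$. Fix $N\geq1$ with
$\lambda\beta^N\geq\beta^{N_0}$, and assume that $j=k-N$ is active.

Apply Lemma~\ref{lem_four} to one of these long cells $I'$. The inequality
$\lvert\sin(a+b)\rvert\leq\lvert\sin a\rvert+\lvert\sin b\rvert$ shows that, for
one of the pairs $(m,m')$ and $(m-1,m'-1)$, the difference $d$ of the values of
$\Delta_{\geq j}$ satisfies $\lvert\sin(du/2)\rvert\geq\sigma/(2H)$. The two cells
of level $j$ containing this pair are distinct, lie in $I'$, and have the same
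state. Their common length is $\ell\gg\lvert I'\rvert$, by (i). The sum of
$e^{iu\Delta_t}$ over their union has modulus at most
\[\lvert1+e^{idu}\rvert\,\ell A_j\leq\bigl(2-\sigma^2/(2H)^2\bigr)\ell A_j.\]
We do this for each long cell, and use the definition of $A_j$ on the remaining
cells of level $j$. This gives
\begin{equation}\label{eq_contract}
\Bigl\lvert\sum_{n\in I}e^{iu\Delta_t(n)}\Bigr\rvert
\leq(1-c\sigma^2)A_j\lvert I\rvert.
\end{equation}

If $j'\geq j+N$ is another active level, then by (i) we may take for $I$ any cell
of level $j'$. Hence $A_{j'}\leq(1-c\sigma^2)A_j$. Taking for $I$ long initial
segments of $\N$, we also get $\lvert\chi_t(u)\rvert\leq(1-c\sigma^2)A_j$. By
Lemma~\ref{lem_active} there are $\gg M$ active levels at mutual distances at
least $N$. Each of them contributes a factor $1-c\sigma^2$.
\end{proof}

\subsection{Finishing the proof of the main theorem}\label{sec_finish}

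Proposition~\ref{prp_cum} gives $\kappa_2(t)\ll M$. Letting $u\to0$ in
Proposition~\ref{prp_decay}, we get $\kappa_2(t)\gg M$ for $t\geq t_0$. The
finitely many remaining variances are positive, because $\Delta_t(n)=s(t)>0$ when
$n$ is the first element of a tile of sufficiently high level. Therefore
$\kappa_2(t)\asymp M$ for all $t\geq1$.

From now on we may assume that $M$ is large, and in particular that $t\geq t_0$.
Put
\[u_0=M^{-1/2}\log M,\qquad g(u)=\exp\bigl(-\kappa_2(t)u^2/2\bigr).\]

\begin{lemma}\label{lem_expansion}
For $\lvert u\rvert\leq u_0$ we have
\begin{align*}
\operatorname{Re}\chi_t(u)&=g(u)\bigl(1+\LO(Mu^4+M^2u^6)\bigr)
+\LO(\lvert u\rvert M^{-3}),\\
\operatorname{Im}\chi_t(u)&=g(u)\Bigl(-\frac{\kappa_3(t)}6u^3
+\LO\bigl(M\lvert u\rvert^5+M^2\lvert u\rvert^7+M^3\lvert u\rvert^9\bigr)\Bigr)
+\LO(\lvert u\rvert M^{-3}).
\end{align*}
In particular,
$\chi_t(u)-g(u)\ll M\lvert u\rvert^3g(u)+\lvert u\rvert M^{-3}$.
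\end{lemma}
\begin{proof}
Let $N$ be the least even integer exceeding $(\log M)^4$. Put
$\varrho=\sqrt{N/M}$ and $K(z)=\sum_{2\leq r\leq N}\kappa_r(t)z^r/r!$. For
$2\leq q\leq5$ and $q<r\leq N$ we have $(Cr)^{3r}\leq(CN)^{18(r-q)}$, and
$(CN)^{18}\varrho\leq1/2$ for large $M$. So Proposition~\ref{prp_cum} gives
\begin{equation}\label{eq_tail}
\sum_{q\leq r\leq N}\frac{\lvert\kappa_r(t)z^r\rvert}{r!}\ll M\lvert z\rvert^q
\qquad(\lvert z\rvert\leq\varrho,\ 2\leq q\leq5).
\end{equation}
By Cauchy's estimate, the coefficient of $z^r$ in $e^{K(z)}$ has modulus at most
$e^{CN}\varrho^{-r}$. For $r\leq N$ this coefficient is the $r$th moment of
$\Delta_t$ divided by $r!$. As $N$ is even, this also bounds the remainder in
Taylor's formula of order $N-1$ for $\chi_t$. Since $u_0/\varrho\leq1/\log M$, we
obtain
\[\bigl\lvert\chi_t(u)-e^{K(iu)}\bigr\rvert
\leq3\bigl(e^C\lvert u\rvert/\varrho\bigr)^N\ll\lvert u\rvert M^{-3}.\]
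By~\eqref{eq_tail}, the real part of $K(iu)$ is $-\kappa_2(t)u^2/2+\LO(Mu^4)$, and
its imaginary part is $-\kappa_3(t)u^3/6+\LO(M\lvert u\rvert^5)$. The lemma
follows, because $Mu_0^3\to0$.
\end{proof}

By Esseen's smoothing inequality~\cite[Section~XVI.3]{Feller}, the supremum in
Theorem~\ref{thm_main} is
\[\ll\kappa_2(t)^{-1/2}+\int_{-\pi/H}^{\pi/H}
\frac{\lvert\chi_t(u)-g(u)\rvert}{\lvert u\rvert}\,\mathrm du.\]
The range $\lvert u\rvert\leq u_0$ contributes $\LO(M^{-1/2})$ by
Lemma~\ref{lem_expansion}. In the remaining range, both $\lvert\chi_t(u)\rvert$
and $g(u)$ are at most $\exp(-c(\log M)^2)$, by Proposition~\ref{prp_decay}. This
proves Theorem~\ref{thm_main}.\qed

\section{The Zeckendorf expansion}\label{sec_zeck}

Let now $G_0=1$, $G_1=2$, and $\beta=\varphi$. We write $\psi=1/\varphi$, so that
$\psi+\psi^2=1$. A tile of level $j$ has type $\psi$ if $\varepsilon_j=1$ on it,
and type $1$ otherwise.

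We use the classical description of the low digits by a rotation. Put
\[y(n)=\psi-\sum_i\varepsilon_i(n)(-\psi)^{i+2}.\]
Since $G_i\psi^2\equiv(-\psi)^{i+2}\bmod1$, we have
$y(n)\equiv\psi-n\psi^2\bmod1$. Appending $\mathtt0$ to the expansion of $n$
replaces $y$ by $1-\psi y$, and appending $\mathtt{01}$ replaces $y$ by $\psi^2y$.
These two maps send $(0,1)$ onto $(\psi^2,1)$ and $(0,\psi^2)$, respectively. Thus
$y(n)\in(0,1)$ for all $n$. Moreover, the possible strings
$\varepsilon_j\cdots\varepsilon_0$ correspond to disjoint open intervals for
$y(n)$. These have length $\psi^{j+1}$ or $\psi^{j+2}$, and they cover $(0,1)$ up
to their endpoints.

\subsection{Normal distribution of the densities}

\begin{lemma}\label{lem_H}
Lemma~\ref{lem_four} holds with $H=1$.
\end{lemma}
\begin{proof}
Here $d_1d_2\cdots=\mathtt{1010}\cdots$. In the proof of Lemma~\ref{lem_four} take
$l=1,3,5$, so that $J(l)=1,2,3$, and call the resulting integers $m_1,m_3,m_5$.

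If the lowest nonzero digit of $m$ is at position $i$, then $y(m)-\psi$ has sign
$(-1)^{i+1}$ and modulus between $\psi^{i+3}$ and $\psi^{i+1}$. Hence the points
$y(m_l+t)\equiv y(m_l)-t\psi^2$ lie, in the order $l=1,3,5$, on an arc of
$\mathbb R/\Z$ of length less than $\psi^{j+2}$. This arc contains at most one
endpoint of the intervals described above. So for $(m,m')=(m_1,m_3)$ or
$(m,m')=(m_3,m_5)$, the integers $m+t$ and $m'+t$ have the same digits at the
positions $\leq j$.

By (ii), the same is then true of $m+t-1$ and $m'+t-1$. It is also true of $m$ and
$m'$, where these digits vanish, and of $m-1$ and $m'-1$, where they alternate and
$\varepsilon_j=1$. The states therefore agree as required, and~\eqref{eq_jump}
gives the divisor $-1$.
\end{proof}

For large $M$, Proposition~\ref{prp_decay} now shows that
\begin{equation}\label{eq_minor}
\lvert\chi_t(u)\rvert\leq\exp\bigl(-c(\log M)^2\bigr)
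\qquad(u_0\leq\lvert u\rvert\leq\pi).
\end{equation}
Together with Lemma~\ref{lem_expansion} and $\kappa_2(t)\asymp M$, this gives
\[\delta(j,t)=\frac1{2\pi}\int_{-\pi}^\pi\chi_t(u)e^{-iju}\,\mathrm du
=\frac1{2\pi}\int_{-\infty}^\infty g(u)e^{-iju}\,\mathrm du+\LO(M^{-1}).\]
For bounded $M$ there is nothing to show, so Theorem~\ref{thm_local} is
proved.\qed

\subsection{A recurrence for the densities}

We now allow all $t\in\Z$. For $\lvert z\rvert=1$ put
$\gamma_t=\sum_j\delta(j,t)z^j$. Then $\gamma_{-t}=\overline{\gamma_t}$, so
$\kappa_2$ is an even function of $t$ and $\kappa_3$ is odd. Each $v\in\Z[\varphi]$
can be written uniquely as $v=t\psi^2-m$ with $t,m\in\Z$, and we then set
$\gamma(v)=\gamma_t$. A short computation gives
\begin{equation}\label{eq_dictionary}
\begin{aligned}
\gamma(-\varphi v)&=\gamma_{t-m},&\gamma(\varphi^2v)&=\gamma_m,\\
\gamma(\varphi^2v-\psi)&=\gamma_{m+1},&\gamma(\varphi^2-\varphi^3v)&=\gamma_{t-2m-1}.
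\end{aligned}
\end{equation}
Below, $v$ and $\ell$ always denote elements of $\Z[\varphi]$.

Define $Q$ on the points $y(n)$ by $Q(y(n))=s(n)$. Appending $\mathtt0$ or
$\mathtt{01}$, once or twice, we get
\begin{equation}\label{eq_Q}
\begin{gathered}
Q(1-\psi x)=Q(\psi^2+\psi^2x)=Q(x),\\
Q(\psi^2x)=Q(1-\psi^3x)=Q(\psi^2-\psi^3x)=Q(x)+1.
\end{gathered}
\end{equation}
We write $\int_a^bF(y)\,\mathrm dy$ for the mean value of
$F(y(n))\mathbf 1_{a<y(n)<b}$. The usual substitution rule holds for translations
by elements of $\Z[\varphi]$, which are shifts of $n$. It also holds for the maps
in~\eqref{eq_Q}, since appending $\mathtt0$ or $\mathtt{01}$ replaces $n$ by
$\varphi n+\LO(1)$ or $\varphi^2n+\LO(1)$. For $0\leq\ell\leq1$ let
\[\Gamma(\ell)=\int_0^\ell z^{Q(y)-Q(y+1-\ell)}\,\mathrm dy.\]
This mean value exists, as $(0,\ell)$ can be approximated by conditions on the low
digits. It is the generating function of a positive measure on $\Z$ with total
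mass $\ell$ and finite moments. We write $\cG(\ell)$ for its complex conjugate.
Since $y(n+t)\equiv y(n)-v\bmod1$, we have
\begin{equation}\label{eq_split}
\gamma(v)=\Gamma(1-v)+\cG(v)\qquad(0\leq v\leq1).
\end{equation}

\begin{lemma}\label{lem_Gamma}
For $0\leq v\leq\psi^2$ we have
\begin{align}
\Gamma(v)&=\psi z\,\cG(\varphi v),\label{eq_I}\\
\Gamma(1-v)&=\psi^2\Gamma(1-\varphi^2v)+\psi^2z\,\cG(\varphi^2v)
+\psi\,\cG(1-\varphi v).\label{eq_II}
\end{align}
For $\psi^2\leq v\leq\psi$, with $p=\varphi^3(v-\psi^2)\in[0,1]$ and $q=1-p$, we
have
\begin{equation}\label{eq_III}
\Gamma(1-v)=\psi^2z\,\Gamma(1-\psi p)+\psi^3\Gamma(p)+\psi\,\cG(\psi^2q).
\end{equation}
\end{lemma}
\begin{proof}
For~\eqref{eq_I}, substitute $x=\varphi(v-y)$. By~\eqref{eq_Q} we have
$Q(y+1-v)=Q(x)$ and $Q(y)=Q(1-\varphi y)+1=Q(x+1-\varphi v)+1$.

For the other two formulas we cut
$\Gamma(1-v)=\int_0^{1-v}z^{Q(y)-Q(y+v)}\,\mathrm dy$ into three parts, substitute
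as follows, and apply~\eqref{eq_Q}.
\[\begin{array}{c|c|c|c}
&\text{range of }y&y&y+v\\\hline
\eqref{eq_II}&(0,\psi^2-v)&\psi^2x&\psi^2(x+\varphi^2v)\\
\eqref{eq_II}&(\psi^2-v,\psi^2)&\psi^2(x+1-\varphi^2v)&\psi^2+\psi^2x\\
\eqref{eq_III}&(0,2\psi^2-v)&\psi^2x&\psi^2+\psi^2(x+\psi p)\\
\eqref{eq_III}&(2\psi^2-v,\psi^2)&\psi^2-\psi^3x&1-\psi^3(x+q)\\
\text{both}&(\psi^2,1-v)&1-\psi(x+\varphi v)&1-\psi x
\end{array}\]
In~\eqref{eq_III} we have also used $1-\varphi v=\psi^2q$.
\end{proof}

\begin{proposition}\label{prp_rec}
Let $v=t\psi^2-m$. If $\psi^2\leq v\leq\psi$, then
\begin{equation}\label{eq_rec1}
\gamma_t=\psi^2z\,\gamma_m+\psi^3\gamma_{t-2m-1}+\psi^2z^{-1}\gamma_{m+1}.
\end{equation}
If $0\leq v\leq\psi^2$, put $\ell_0=v$ and
$\ell_{i+1}=\max(0,\varphi^2\ell_i-\psi)\in[0,\psi^2]$. Then
\begin{equation}\label{eq_rec2}
\gamma_t=\psi\gamma_{t-m}+\psi^2\gamma_m
+(z-2+z^{-1})\sum_{i\geq1}\psi^{2i}\,\cG(\ell_i).
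\end{equation}
\end{proposition}
\begin{proof}
Let $\psi^2\leq v\leq\psi$. Apply~\eqref{eq_III} to $v$ and to $1-v$, which
exchanges $p$ and $q$, and rewrite the last terms by~\eqref{eq_I}. This gives
\begin{align*}
\Gamma(1-v)&=\psi^2z\,\Gamma(1-\psi p)+\psi^3\Gamma(p)+\psi^2z^{-1}\Gamma(\psi q),\\
\cG(v)&=\psi^2z\,\cG(\psi p)+\psi^3\,\cG(q)+\psi^2z^{-1}\cG(1-\psi q).
\end{align*}
Adding these lines and using~\eqref{eq_split}, we obtain
\[\gamma(v)=\psi^2z\,\gamma(\psi p)+\psi^3\gamma(q)+\psi^2z^{-1}\gamma(1-\psi q).\]
Here $\psi p=\varphi^2v-1$, $q=\varphi^2-\varphi^3v$, and
$1-\psi q=\varphi^2v-\psi$. So~\eqref{eq_rec1} follows from~\eqref{eq_dictionary}.

Let $0\leq v\leq\psi^2$, and put $D(v)=\psi^2\Gamma(\varphi^2v)-\Gamma(v)$.
From~\eqref{eq_split}, \eqref{eq_I}, and~\eqref{eq_II} we get
\begin{equation}\label{eq_D}
\gamma(v)-\psi\gamma(-\varphi v)-\psi^2\gamma(\varphi^2v)=(z-1)\overline{D(v)}.
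\end{equation}
By~\eqref{eq_Q},
\[D(v)=\int_0^v\bigl(z^{Q(y)-Q(y+\psi^2-v)}-z^{Q(y)-Q(y+1-v)}\bigr)\,\mathrm dy,\]
and the integrand vanishes when $v-y<\psi^3$. Thus $D(v)=0$ if $v\leq\psi^3$.
Otherwise only the range $0<y<a=v-\psi^3$ remains. There we have
$y+\psi^2-v=y+\psi^4-a$ and $y+1-v=\psi^2+(y+\psi^2-a)$, so~\eqref{eq_Q} gives
\[D(v)=\psi^4\Gamma(\varphi^4a)-\psi^2z\,\Gamma(\varphi^2a).\]
In both cases, $D(\ell_0)=\psi^2D(\ell_1)+\psi^2(1-z)\Gamma(\ell_1)$. We iterate
this identity and insert the result into~\eqref{eq_D}.
\end{proof}

In~\eqref{eq_rec2} we have $\ell_i=0$ for large $i$, unless $v=\psi^2$, in which
case all $\ell_i$ are equal. So moments may be computed term by term.

After replacing $t$ by $-t$ if necessary, one of the two formulas always applies.
For $\lvert t\rvert\geq2$, all indices on its right-hand side are smaller than
$\lvert t\rvert$ in absolute value. This follows from $t-m=\psi t+v$,
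$m=\psi^2t-v$, and $t-2m-1=\psi^3t+2v-1$. For $t=1$, formula~\eqref{eq_rec1} reads
$\gamma_1=\psi^2z+\psi^3+\psi^2z^{-1}\gamma_1$, whence
\begin{equation}\label{eq_start}
\kappa_2(1)=2\psi,\qquad\kappa_3(1)=-6\psi^2.
\end{equation}

\subsection{Bounds for \texorpdfstring{$\kappa_2$ and $\kappa_3$}{kappa2 and kappa3}}

Spiegelhofer and Wallner~\cite{SW} compare $\kappa_3$ with $3\kappa_2$ in base two
by bounding differences of consecutive variances. We need such a bound in order to
use~\eqref{eq_rec1}.

\begin{lemma}\label{lem_diff}
For all $t\in\Z$ we have $\lvert\kappa_2(t+1)-\kappa_2(t)\rvert\leq2\psi$.
\end{lemma}
\begin{proof}
For $v=t\psi^2-m$ define
\[h(v)=\kappa_2(t)-\psi\kappa_2(t-m)-\psi^2\kappa_2(m).\]
This is an even function. For $0\leq v\leq\psi^2$, formula~\eqref{eq_rec2} gives
$h(v)=2\sum_{i\geq1}\psi^{2i}\ell_i\in[0,2\psi^3]$. For $\psi^2\leq v\leq\psi$,
formula~\eqref{eq_rec1} gives
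\begin{equation}\label{eq_k2}
\kappa_2(t)=\psi^2\kappa_2(m)+\psi^3\kappa_2(t-2m-1)+\psi^2\kappa_2(m+1)+2\psi^2.
\end{equation}
Since $1-\varphi v=(t-m)\psi^2-(t-2m-1)\in[0,\psi^2]$, this says that
$h(v)=2\psi^2-\psi h(1-\varphi v)$. Hence $0\leq h\leq2\psi^2$ on $[0,\psi]$.

Put $d(t)=\kappa_2(t+1)-\kappa_2(t)$. We have $d(0)=2\psi$ and $d(-t-1)=-d(t)$, so
we may argue by induction on $t\geq1$. Choose $m$ with
$v=t\psi^2-m\in[-\psi^2,\psi)$. If $v\geq0$, then $0\leq m<t$ and
\[\lvert d(t)\rvert=\lvert\psi^2d(m)+h(v-\psi)-h(v)\rvert
\leq2\psi^3+2\psi^2=2\psi.\]
If $v<0$, then $0\leq t-m<t$ and
\[\lvert d(t)\rvert=\lvert\psi d(t-m)+h(v+\psi^2)-h(v)\rvert
\leq2\psi^2+2\psi^3=2\psi.\qedhere\]
\end{proof}

In order to use~\eqref{eq_rec2}, we need the first moment $\mu(\ell)$ of the
measure with generating function $\Gamma(\ell)$.

\begin{lemma}\label{lem_mean}
For $0\leq\ell\leq\psi$ we have $0\leq\mu(\ell)\leq\varphi\ell/2$.
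\end{lemma}
\begin{proof}
Since $\Delta_t$ has mean zero, \eqref{eq_split} gives $\mu(1-\ell)=\mu(\ell)$. We
claim that
\begin{equation}\label{eq_mu}
\mu(\ell)=\min(\ell,\psi^2)-\psi\mu(\varphi\ell)\qquad(0\leq\ell\leq1/2).
\end{equation}
For $\ell\leq\psi^2$ this follows from~\eqref{eq_I}. For $\ell\geq\psi^2$,
formula~\eqref{eq_III} with $v=\ell$ and the symmetry of $\mu$ give
\[\mu(\ell)=\psi^2(1-\psi p)+\psi^2\mu(\psi p)+\psi^3\mu(p)-\psi\mu(\varphi\ell).\]
Here $p\leq1/2$, so $\mu(\psi p)=\psi p-\psi\mu(p)$ by the first case. This
proves~\eqref{eq_mu}.

In particular, $\mu(\psi^2)=\mu(\psi)=\psi^3$. Next we show that
\[0\leq\mu(\ell)\leq\min(\ell,1-\ell,\psi^2)\qquad(0\leq\ell\leq1).\]
Write $\ell=t\psi^2-m$. The bounds hold for $\lvert t\rvert\leq1$. For
$\lvert t\rvert\geq2$ we may assume that $\ell\leq1/2$. Then $\varphi\ell$
corresponds to the index $m-t$, and the bounds follow from~\eqref{eq_mu} by
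induction on $\lvert t\rvert$.

Now let $\psi^2\leq\ell\leq\psi$. By~\eqref{eq_mu} and symmetry we have
$\mu(\ell)\geq\psi^2-\psi^3=\psi^4$, so that
$\mu(\ell)/\ell\geq\psi^3>1-\varphi/2$. If $\ell\geq2\psi^3$, then
$\mu(\ell)\leq\psi^2\leq\varphi\ell/2$. If $\ell\leq2\psi^3$, two applications
of~\eqref{eq_mu} give
\[\mu(\ell)=\psi^2-\psi\mu(1-\varphi\ell)\leq\psi^2-\psi(1-\varphi\ell-\psi^3)
=\ell-\psi^5\leq\varphi\ell/2.\]
Thus $\mu(\ell)/\ell\in[1-\varphi/2,\varphi/2]$ for $\psi^2\leq\ell\leq\psi$. For
$0<\ell<\psi^2$, equation~\eqref{eq_mu} says that
$\mu(\ell)/\ell=1-\mu(\varphi\ell)/(\varphi\ell)$. So the inclusion extends to all
$\ell\in(0,\psi]$.
\end{proof}

\begin{proposition}\label{prp_skew}
For all $t\in\Z$ we have
$\lvert\kappa_3(t)\rvert\leq\frac{3\varphi}2\kappa_2(t)$.
\end{proposition}
\begin{proof}
We use induction on $\lvert t\rvert$. Since $\psi<\varphi/2$, the case
$\lvert t\rvert\leq1$ follows from~\eqref{eq_start}. Let $\lvert t\rvert\geq2$. By
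symmetry we may assume that $v=t\psi^2-m\in[0,\psi]$.

If $v\geq\psi^2$, then~\eqref{eq_rec1} gives
\[\kappa_3(t)=\psi^2\kappa_3(m)+\psi^3\kappa_3(t-2m-1)+\psi^2\kappa_3(m+1)
+3\psi^2\bigl(\kappa_2(m)-\kappa_2(m+1)\bigr).\]
By Lemma~\ref{lem_diff}, the last term has modulus at most $3\psi\cdot2\psi^2$.
Comparison with~\eqref{eq_k2} proves the claim.

If $v<\psi^2$, then~\eqref{eq_rec2} gives
\begin{align*}
\kappa_2(t)&=\psi\kappa_2(t-m)+\psi^2\kappa_2(m)+2\sum_{i\geq1}\psi^{2i}\ell_i,\\
\kappa_3(t)&=\psi\kappa_3(t-m)+\psi^2\kappa_3(m)-6\sum_{i\geq1}\psi^{2i}\mu(\ell_i),
\end{align*}
and the claim follows from Lemma~\ref{lem_mean}.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm_bias}}

Only the asymptotic formula remains, and we may assume that $M$ is large. We use
the integral representation of $c_t$ that was applied to base two
in~\cite{Slower,SW}. For $j\in\Z$ we have
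$\int_{-\pi}^\pi\sin(ju)\cot(u/2)\,\mathrm du=2\pi\operatorname{sgn}j$. As
$\Delta_t$ has a finite first moment, it follows that
\[c_t=\frac12+\frac1{4\pi}\int_{-\pi}^\pi
\bigl(\operatorname{Re}\chi_t(u)+\operatorname{Im}\chi_t(u)\cot(u/2)\bigr)
\,\mathrm du.\]
By~\eqref{eq_minor}, the range $\lvert u\rvert>u_0$ contributes $\LO(M^{-3/2})$. In
the remaining range we insert Lemma~\ref{lem_expansion} and
$\cot(u/2)=2/u+\LO(\lvert u\rvert)$. The integrand becomes
\[g(u)\Bigl(1-\frac{\kappa_3(t)}3u^2+\LO(Mu^4+M^2u^6+M^3u^8)\Bigr)+\LO(M^{-3}).\]
Since $\kappa_2(t)\asymp M$, the error terms contribute $\LO(M^{-3/2})$, and so
does the extension of the main term to the real line. Finally,
\[\frac1{4\pi}\int_{-\infty}^\infty g(u)\Bigl(1-\frac{\kappa_3(t)}3u^2\Bigr)
\,\mathrm du=\frac1{2\sqrt{2\pi\kappa_2(t)}}
\left(1-\frac{\kappa_3(t)}{3\kappa_2(t)}\right).\]
By Proposition~\ref{prp_skew} this quantity is $\gg M^{-1/2}$. It therefore
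exceeds the error term when $M$ is large.\qed

\end{document}
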